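# Invertible bimodule categories and constant-depth dualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every invertible bimodule category defines a duality between one-dimensional lattice models. Some of these dualities can be carried out in constant depth with the help of measurement and classical feedforward. We determine which ones, and how many rounds of measurement each needs: $k$ rounds suffice if and only if the duality is a composite of $k$ ungaugings of finite groups. This condition can be read off from fusion rules. The lower bound allows arbitrary local gates, a bounded number of ancillas per site, and unlimited classical computation. The same method shows that, in any spatial dimension, the number of rounds needed to gauge a finite group is its derived length. For a non-solvable group the fidelity of every constant-depth protocol tends to zero, although the inverse map takes a single round.

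## I. Introduction

On the lattice, a Morita equivalence between fusion categories becomes a duality. The associators of the invertible bimodule category are the entries of a matrix product operator, which maps the symmetric observables of one quantum chain onto those of another [2]. Examples include Kramers–Wannier duality and the gauging of any finite symmetry. Bridgeman, Lootens and Verstraete [1] showed how to recognize an invertible bimodule category from its skeletal data, and how to compute this data in a unitary gauge. In that gauge the duality is a quantum circuit, of depth linear in the length of the chain [3].

Dualities change the phase of the states they act on, so unitary circuits of constant depth cannot implement them. Circuits with measurement and classical feedforward sometimes can. One round of measurement gauges an abelian group [4]. Tantivasadakarn, Vishwanath and Verresen [5] gauged any solvable group, with one round for each step of its derived series, and related protocols prepare and move solvable anyons [6,7]. Lootens, Delcamp, Williamson and Verstraete [3] gave constant-depth protocols for dualities whose target has a nilpotent symmetry category.

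Lower bounds have been harder to find. Ref. [5] argues that no fixed number of rounds prepares the quantum double of a non-solvable group, which would imply that such a group cannot be gauged. The usual tools do not apply: feedforward removes the light cone, and every duality satisfies the entanglement bounds obeyed by adaptive circuits [8,9]. There are no-go theorems for restricted one-round protocols [10,11], and a structure theory for dualities without measurement [12–14]. We know of no earlier proof that some duality is beyond every fixed number of rounds.

### A. Central question

Which dualities can be implemented by an adaptive circuit of constant depth, and with how many rounds of measurement?

A duality is specified by two module categories over one fusion category. We call a family of circuits *bounded* if its depth and its site dimension do not grow with the system. Precise definitions are in Section II.

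**Theorem 1.** *Let $\mathcal M,\mathcal N$ be indecomposable module categories over a unitary fusion category $\mathcal D$, and let $k\ge0$. The following are equivalent.*

- *(a) A bounded family of $k$-round adaptive circuits implements the duality from $\mathcal M$ to $\mathcal N$ exactly.*
- *(b) Such a family implements it asymptotically.*
- *(c) There are indecomposable module categories $\mathcal M=\mathcal M_0,\mathcal M_1,\dots,\mathcal M_k=\mathcal N$, and finite groups $H_j$ acting on $\mathcal M_j$, such that $\mathcal M_{j-1}$ is equivalent to the equivariantization $\mathcal M_j^{H_j}$.*

For group symmetries, we also obtain the answer in every dimension. Write $G^{(k)}$ for the $k$-th derived subgroup of $G$.

**Theorem 2.** *Let $G$ be a finite group, and consider its gauging map on the cube $\{1,\dots,n\}^d$, with $d\geq 1$.*

- *If $G^{(k)}=1$, a bounded family of $k$-round adaptive circuits implements it exactly.*
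- *If $G^{(k)}\ne1$, the entanglement fidelity of every such family tends to zero as $n\to\infty$.*

*For every $G$, one round implements the inverse map exactly.*

The first item is due to Ref. [5]. The second proves the impossibility predicted there for the gauging map. It does not prove the stronger conjecture about preparing the quantum double ground state, which remains open.

#### Strategy

The protocols use the fusion of defects, as in Refs. [3,5]. The new part is the lower bound, which has to cope with arbitrary intermediate states.

We run the circuit on half of a maximally entangled state, and take an infinite-volume limit around a random site. To the state at each time we attach its *condensate*, the algebra of anyons whose string operators have long-range order. Algebras of this kind were attached to states on fusion spin chains in Refs. [15–17]. Unitary layers leave the condensate unchanged.

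If $B$ is condensed after a round of measurement, we show that its fixed subalgebra $B^{\operatorname{Aut}B}$ was condensed before. The reason is that changing one outcome acts on $B$ by an automorphism. Distant outcomes are controlled by the area law, through the conditioning argument known as correlation rounding [18,19]. Galois descent then turns each round into an equivariantization.

### B. Overview

Section II fixes definitions, and Section III gives the protocols. Section IV constructs the infinite-volume limit, in any dimension. Section V develops condensates, and Section VI proves Theorem 1. Section VII contains applications, including the lower bound in Theorem 2, which uses only Section IV. Section VIII discusses what remains open. The protocols for groups are written out in the Appendix.

## II. Preliminaries

#### Module categories

Fix a unitary fusion category $\mathcal D$. Module categories are finitely semisimple right $\mathcal D$-modules, and are indecomposable unless we say otherwise. A fusion category has finitely many of them up to equivalence [20]. They, and the functors between them, can be made unitary, uniquely up to unitary equivalence [21,22]. We always do so.

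The *symmetry* of $\mathcal M$ is the dual category $\mathcal D^*_{\mathcal M}=\operatorname{Fun}_{\mathcal D}(\mathcal M,\mathcal M)$. The category $\operatorname{Fun}_{\mathcal D}(\mathcal M,\mathcal N)$ is an invertible $(\mathcal D^*_{\mathcal N},\mathcal D^*_{\mathcal M})$-bimodule category, and every invertible bimodule category has this form.

We call $\mathcal N$ an *ungauging* of $\mathcal M$ if $\mathcal M\simeq\mathcal N^H$, where a finite group $H$, possibly trivial, acts on $\mathcal N$ by module autoequivalences $T_h$. The forgetful functor $F:\mathcal M\to\mathcal N$ and its adjoint then satisfy
$$F\bar F\cong\bigoplus_{h\in H}T_h. \tag{1}$$
Conversely, suppose a simple $F\in\operatorname{Fun}_{\mathcal D}(\mathcal M,\mathcal N)$ is such that $F\bar F$ is a sum of invertible objects. Then this monad is a twisted group algebra, and its category of modules $\mathcal M$ is an equivariantization of $\mathcal N$. Ungaugings can therefore be recognized from fusion rules. Gauging an abelian group is an ungauging of its Pontryagin dual.

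#### Chains

Fix an object $X\in\mathcal D$ containing every simple object. For an interval $I\subset\mathbb Z$, let $\mathcal A(I)=\operatorname{End}(X^{\otimes I})$, and let $\mathcal A$ be the union of these algebras. We write $x_v$ for the translate of $x$ by $v$.

A site of the *$\mathcal M$-chain* has Hilbert space $\bigoplus_{m,m'}\mathcal M(m',m\triangleleft X)$, summed over simple objects. The *constrained space* of $I$ is the subspace on which neighbouring labels agree. It is
$$\bigoplus_{m,m'}\mathcal M(m',m\triangleleft X^{\otimes I}),$$
so $\mathcal A(I)$ acts on it by composition. We write $\pi_{\mathcal M}$ for this action, extended by zero.

#### Adaptive circuits

**Definition 1.** Let each site of $\Lambda_n=\{1,\dots,n\}^d$ carry finitely many registers, among them an input, an output and $k$ measured registers. All but the input start in a fixed basis state.

A *$k$-round adaptive circuit* applies nearest-neighbour unitary circuits $W_1,\dots,W_{k+1}$ in turn. After $W_j$, for $j\le k$, the $j$-th measured register of every site is measured in the computational basis and is not used again. The string of outcomes is denoted $\mu_j$. The circuit $W_j$ may depend in any way on $\mu_1,\dots,\mu_{j-1}$. At the end, everything except the output is discarded.

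A family of such circuits, one for each $n$, is *bounded* if the depths and the site dimension are bounded independently of $n$.

General local measurements and resets can be put in this form by adding registers. No translation invariance is assumed.

**Definition 2.** Let $d=1$, and let $\Phi_n$ be the channel of a circuit from the $\mathcal M$-chain to the $\mathcal N$-chain, restricted to the constrained input space. For $x\in\mathcal A(I)$, put
$$\delta_n(x,v)=\big\|\Phi_n^*(\pi_{\mathcal N}(x_v))-\pi_{\mathcal M}(x_v)\big\|_2 ,$$
where $\|\cdot\|_2$ is the normalized Hilbert–Schmidt norm on that space. The family implements the duality *exactly* if $\delta_n(x,v)$ always vanishes. It does so *asymptotically* if, for each fixed $x$, the average of $\delta_n(x,v)$ over $v$ tends to zero.

#### Étale algebras

An *étale algebra* is a commutative separable algebra in the Drinfeld center $\mathcal Z(\mathcal D)$. It is *connected* if it contains the unit object once. We use two facts from Ref. [23].

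1. A connected étale algebra has a finite automorphism group and dimension at most $\operatorname{FPdim}\mathcal D$. Every unital homomorphism from it to a nonzero algebra is injective.
2. Each $a\in\mathcal Z(\mathcal D)$ defines a module endofunctor $-\triangleleft a$ of $\mathcal M$. The algebra $L_{\mathcal M}$ defined by $\operatorname{Hom}(a,L_{\mathcal M})=\operatorname{Hom}(-\triangleleft a,\mathrm{id}_{\mathcal M})$ is connected étale, of dimension $\operatorname{FPdim}\mathcal D$. It determines $\mathcal M$ up to equivalence.

We say that $B$ *condenses on* $\mathcal M$ if there is a homomorphism $B\to L_{\mathcal M}$. This is the same as an action $m\triangleleft B\to m$ on every object, natural in $m$ and compatible with the action of $\mathcal D$.

## III. Ungauging in one round

A module functor $F:\mathcal M\to\mathcal N$ can be inserted into a chain as a *defect*. This is an extra site with Hilbert space $\bigoplus_{m,m'}\mathcal N(m',F(m))$, with an $\mathcal M$-chain on its left and an $\mathcal N$-chain on its right. Two kinds of local operation act on the constrained spaces.

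- The isomorphism $F(m\triangleleft X)\cong F(m)\triangleleft X$ is a unitary which moves the defect past one site. Its matrix elements are the bimodule associators computed in Ref. [1].
- A natural transformation between composites of functors acts on a group of adjacent defects.

Both preserve the labels at the ends of their support, so they can be applied in parallel on disjoint groups of sites. Those which are isometries extend to unitary gates, using ancillas. The algebra $\mathcal A(\Lambda_n)$ acts on a chain with defects, by first moving all defects to one end. By naturality, both kinds of operation intertwine this action.

**Proposition 1.** *If $\mathcal N$ is an ungauging of $\mathcal M$, a bounded family of one-round circuits implements the duality exactly.*

*Proof.* To the right of each site, create a pair of defects with the isometry $\mathrm{id}_{\mathcal M}\to\bar FF$. Move the defect $F$ to the left of the site. Every site now belongs to an $\mathcal N$-chain, and the two defects between sites $i$ and $i+1$ compose to $F\bar F$. Measure the decomposition (1), obtaining a defect $T_{h_i}$.

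Compute $g_1=1$ and $g_{i+1}=g_ih_i^{-1}$ classically. To the right of site $i$, create a pair with the unitary $\mathrm{id}_{\mathcal N}\cong T_{g_i}^{-1}T_{g_i}$, and move $T_{g_i}$ to the left of the site. The defects between sites $i$ and $i+1$ now compose to $T_{g_{i+1}}T_{h_i}T_{g_i}^{-1}\cong\mathrm{id}$, and a local unitary removes them. Discard the defects at the two ends of the chain.

For every outcome, the resulting operator intertwines $\pi_{\mathcal M}$ with $\pi_{\mathcal N}$. Hence $\Phi_n^*\circ\pi_{\mathcal N}=\pi_{\mathcal M}$. ∎

## IV. The infinite-volume limit

For the lower bounds, we run a bounded family of circuits on one half of an entangled state. The other half, the *reference*, is never touched. In this section $d$ is arbitrary, and we make two assumptions.

- The initial state is pure, and its Schmidt rank across any cube of side $\ell$ is at most $\exp(C\ell^{d-1})$.
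- We are given a translation-covariant algebra $\mathcal R=\bigcup_I\mathcal R(I)$ of local observables on the reference. Each $\mathcal R(I)$ is finite-dimensional, and disjoint cubes have commuting algebras.

A layer of gates multiplies the Schmidt rank by at most $\exp(O(\ell^{d-1}))$, and single-site measurements do not increase it. After increasing $C$, the rank bound therefore holds at all times and for all outcomes.

#### The algebra after $j$ rounds

Let $\mathfrak A_j(I)$ be the tensor product of $\mathcal R(I)$ with all operators on those system registers in $I$ that are not measured in the first $j$ rounds. Let $\mathfrak A_j$ be the union over $I$.

Let $\mathcal K_j$ be the commutative C\*-algebra of uniformly bounded sequences $c=(c_n)$, where $c_n$ is a function of a site $v\in\Lambda_n$ and of $\mu=(\mu_1,\dots,\mu_j)$. Elements of $\mathfrak A_j\otimes\mathcal K_j$ are called *local*. They are observables near $v$, chosen with full knowledge of the outcomes so far.

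Fix a free ultrafilter on the values of $n$. Let $\psi_\mu$ be the normalized state after round $j$, and define
$$\omega_j(x\otimes c)=\lim_n\ \mathbb E_{v,\mu}\big[c_n(v,\mu)\,\langle\psi_\mu,x_v\psi_\mu\rangle\big].$$
Here $v$ is uniform, and we drop the vanishing fraction of sites at which $x_v$ does not fit. Let $\mathfrak M_j$ be the von Neumann algebra generated in the GNS representation of $\omega_j$, with cyclic vector $\Omega$. Translating $x$, and shifting $v$ in the argument of $c$, defines automorphisms of $\mathfrak M_j$ which preserve $\omega_j$.

The circuit $W_{j+1}$ depends only on $\mu_1,\dots,\mu_j$. Conjugation by it is therefore an automorphism of $\mathfrak A_j\otimes\mathcal K_j$. This automorphism fixes $\mathcal R$ pointwise and preserves the algebra generated by the system and $\mathcal K_j$. Every notion below is invariant under such automorphisms. We thus use $\mathfrak M_j$ both for the state just after round $j$ and for the state after $W_{j+1}$.

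#### One round of measurement

Let $\Delta$ be the algebra of local diagonal operators on the registers measured in round $j$. Let $S$ be the group generated by the cyclic shifts of their basis states. Put
$$\mathcal P=\mathfrak A_j\otimes\Delta\otimes\mathcal K_{j-1}.$$
This algebra can be represented before and after the measurement.

*Before.* Let $\mathfrak N$ be the weak closure of $\mathcal P$ in $\mathfrak M_{j-1}$. The group $S$ normalizes $\mathcal P$ and commutes with $\mathcal R$. Together, $S$ and $\mathcal P$ generate $\mathfrak M_{j-1}$.

*After.* Reading diagonal operators as functions of $\mu_j$ maps $\mathcal P$ into $\mathfrak M_j$, and preserves the state. Let $\mathfrak N^+$ be the weak closure of the image. Then $\mathfrak M_j$ is generated by $\mathfrak N^+$ and the central algebra $\mathcal K_j$. It follows that this representation of $\mathcal P$ is quasi-equivalent to its GNS representation. So $\mathfrak N^+\cong\mathfrak Nz$ for a central projection $z$ of $\mathfrak N$.

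The algebra $\mathfrak N^+$ sees the new outcomes near $v$, while $\mathfrak M_j$ sees all of them. The next lemma says that the difference is harmless. It is the only place where the area law is used.

**Lemma 1 (Distant outcomes).** *There is a normal conditional expectation $E:\mathfrak M_j\to\mathfrak N^+$ with the following property: if $E(cy)=0$ for all $c\in\mathcal K_j$, then $y=0$.*

*Proof.* Fix $c\in\mathcal K_j$ with $0\le c\le1$. We first find $\hat c$ in the center of $\mathfrak N^+$ such that
$$\omega_j(cx)=\omega_j(\hat cx)\qquad\text{for all }x\in\mathcal P. \tag{2}$$

Fix a cube $I$ of side $\ell$, and a POVM $\{e_p\}$ whose elements span $\mathfrak A_j(I)$. Let $Q$ be a cube of side $R\ell$, divided into $R^d$ translates of $I$ in some order. After round $j$, measure the POVM on each block, with outcomes $p_1,p_2,\dots$.

Write $\mu_<$ for the outcomes of earlier rounds. Write $\mu_{\rm in}$ and $\mu_{\rm out}$ for the parts of $\mu_j$ inside and outside $Q$. Given $\mu_<$, the outcome $\mu_{\rm out}$ prepares an ensemble of states on $Q$, and $(\mu_{\rm in},p_1,p_2,\dots)$ is a measurement on $Q$. Holevo's bound and the chain rule for mutual information give
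$$\sum_{t=1}^{R^d}\mathrm I\big(p_t:\mu_{\rm out}\ \big|\ \mu_<,\mu_{\rm in},p_1,\dots,p_{t-1}\big)\le C(R\ell)^{d-1}. \tag{3}$$
The average term is therefore at most $C\ell^{d-1}/R$.

Now choose $v$ and $t$ uniformly, and place $Q$ so that its $t$-th block is $I+v$. Let $g$ be the conditional expectation of $c_n$ given $v,t,\mu_<,\mu_{\rm in},p_1,\dots,p_{t-1}$. Sum $g$ against the POVM elements of $p_1,\dots,p_{t-1}$, and average over $t$. This gives an operator $c_{I,R}\in\mathcal P$, with $0\le c_{I,R}\le1$, which commutes with $\mathfrak A_j(I)$.

Any $x\in\mathcal P$ supported in $I$ has the form $\sum_pf_pe_p$, where the $f_p$ are bounded functions of $v$, $\mu_<$ and the outcomes in $I+v$. Hence
$$\omega_j(cx)-\omega_j(c_{I,R}\,x)=\lim_n\mathbb E\big[(c_n-g)f_{p_t}\big].$$
By (3) and Pinsker's inequality this is $O(R^{-1/2})$, with a constant depending on $x$ and $I$. Let $R\to\infty$, and then let $I$ exhaust the lattice, taking weak limit points each time. The limit $\hat c$ commutes with $\mathcal P$ and satisfies (2).

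Let $e$ be the projection onto the closure of $\mathfrak N^+\Omega$. Equation (2) gives $ece=\hat ce$, so $e\,\mathfrak M_j\,e=\mathfrak N^+e$. The vectors $c\,e\xi$ span a dense subspace, so $x\mapsto xe$ is injective on $\mathfrak N^+$. We can therefore define $E$ by $E(y)e=eye$. If $E(cy)=0$ for all $c$, then $ec\,y\,c'e=0$ for all $c,c'$, and so $y=0$. ∎

## V. Condensates

In this section $d=1$, the reference is an $\mathcal M$-chain, and $\mathcal R=\mathcal A$.

#### Strings

For $a\in\mathcal Z(\mathcal D)$, let
$$Y_a=\bigcup_I\mathcal D(X^{\otimes I},X^{\otimes I}\otimes a).$$
An interval is enlarged by tensoring with identities and using the half-braiding to keep $a$ on the right. These are the DHR bimodules of Jones [15]. Each $Y_a$ is an $\mathcal A$-bimodule with inner product $\xi^\dagger\eta$, and $Y_a\otimes_{\mathcal A}Y_{a'}\cong Y_{a\otimes a'}$.

Since $X$ contains every simple object, each interval $I$ carries a *basis* of $Y_a$. This is a finite set of $b_i\in\mathcal D(X^{\otimes I},X^{\otimes I}\otimes a)$ with $\sum_ib_ib_i^\dagger=1$. Naturality of the half-braiding gives two properties.

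- The $b_i$ commute with $\mathcal A(J)$ when $J$ is disjoint from $I$.
- If $\{b'_l\}$ is a basis of $Y_{a'}$ located to the right of $I$, the braiding sends $b_i\otimes b'_l$ to $b'_l\otimes b_i$.

#### Definition of the condensate

Let $\mathfrak M$ be one of $\mathfrak M_j$, $\mathfrak N$, $\mathfrak N^+$. It is generated by an algebra $\mathcal A\otimes\mathcal E$, where $\mathcal E$ contains the system and the classical data. The right $\mathfrak M$-module $Y_a\otimes_{\mathcal A}\mathfrak M$ has a left action of $\mathcal A\otimes\mathcal E$, with $\mathcal A$ acting on the first factor and $\mathcal E$ on the second. The *condensate* of $\mathfrak M$ is
$$V(a)=\{\zeta\in Y_a\otimes_{\mathcal A}\mathfrak M:\ x\zeta=\zeta x\text{ for all }x\in\mathcal A\otimes\mathcal E\}.$$

In a basis located in $I$, we write $\zeta=\sum_ib_i\otimes\zeta_i$ with $\zeta_i=b_i^\dagger\zeta$. The coefficients commute with $\mathcal E$, and with $\mathcal A(J)$ for $J$ disjoint from $I$. The inner product $\zeta^\dagger\zeta'$ takes values in the center $Z(\mathfrak M)=V(1)$. There is a product $V(a)\times V(a')\to V(a\otimes a')$, given by
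$$\zeta\cdot\eta=\sum_{i,l}b_i\otimes b'_l\otimes\eta_l\zeta_i. \tag{4}$$

**Lemma 2 (Types).** *There are finitely many non-isomorphic connected Q-systems $B$ in $\mathcal Z(\mathcal D)$, and nonzero orthogonal projections $z_B\in Z(\mathfrak M)$ with sum $1$, such that*
$$V(a)z_B\cong\operatorname{Hom}(1,a\otimes B)\otimes Z(\mathfrak M)z_B .$$
*The isomorphisms are natural in $a$ and respect products and inner products.*

We call these algebras $B$ the *types* of $\mathfrak M$.

*Proof.* The bimodules $Y_a\otimes_{\mathcal A}\mathfrak M$ form a C\*-module category over $\mathcal Z(\mathcal D)$. Its generator $\mathfrak M$ has endomorphism algebra $Z=Z(\mathfrak M)$, and $V(a)=\operatorname{Hom}(\mathfrak M,Y_a\otimes_{\mathcal A}\mathfrak M)$ is a self-dual Hilbert $Z$-module.

The normalized partial trace $\operatorname{End}(Y_a\otimes_{\mathcal A}\mathfrak M)\to Z$ sends a positive element $y$ to one that dominates $d_a^{-2}y$. Apply this to the projections $\zeta\zeta^\dagger$. It shows that an orthonormal family in $V(a)$, over any nonzero central projection, has at most $d_a^2$ elements. After cutting $Z$ into finitely many pieces, each $V(a)$ with $a$ simple therefore has a finite orthonormal basis.

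The structure constants of (4) are then continuous functions on the spectrum of $Z$. At each point they are those of a C\*-module category with a simple generator, that is, of a connected Q-system [24]. There are finitely many such Q-systems, because $\mathcal Z(\mathcal D)$ has finitely many module categories. So the structure constants take values in finitely many orbits of the compact group of changes of basis. The orbit maps have local sections, and the spectrum of $Z$ is totally disconnected. After a further finite cut, we can make the structure constants constant. ∎

For a state with a domain wall, a type need not be commutative. Averaging over the site $v$ removes this possibility.

**Lemma 3.** *Every type of $\mathfrak M_j$ is étale.*

*Proof.* Let $\zeta\in V(a)$ and $\eta\in V(a')$. Fix a basis of each bimodule. Let $\eta_l^{(r)}$ be the coefficients of $\eta$ in the second basis, translated a distance $r$ to the right. We claim that
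$$\big\|[\zeta_i,\eta_l^{(r)}]\,\Omega\big\|\to0\qquad\text{as }r\to\infty. \tag{5}$$

Translations act on $V(a')$. By Lemma 2, all translates of $\eta$ are combinations of finitely many fixed vectors, with uniformly bounded central coefficients. So $\eta_l^{(r)}$ is such a combination of the translates by $r$ of finitely many fixed elements of $\mathfrak M_j$.

Given $\epsilon>0$, approximate these fixed elements on $\Omega$ by local ones. Since $\omega_j$ is translation invariant, we obtain
$$\eta^{(r)}_l=y_r+\rho_r,\qquad\|\rho_r\Omega\|\le\epsilon,\qquad\sup_r\|\rho_r\|<\infty,$$
where $y_r$ is a central combination of local elements supported near $r$. For large $r$, the element $y_r$ commutes with $\zeta_i$, and $\rho_r$ commutes with any given local element. By Kaplansky's density theorem, $\limsup_r\|\rho_r\zeta_i\Omega\|\le\epsilon\|\zeta_i\|$. The limit superior in (5) is thus at most $2\epsilon\|\zeta_i\|$, which proves the claim.

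By (4), for large $r$ the braiding applied to $\zeta\cdot\eta$ differs from $\eta\cdot\zeta$ by $\sum_{i,l}b'_l\otimes b_i\otimes[\eta_l^{(r)},\zeta_i]$. This difference is independent of $r$, so it vanishes on $\Omega$ by (5). It commutes with all local elements, so it is zero. ∎

Next we identify the condensate when the system holds a copy of the reference data. Bars and transposes are taken in a fixed orthonormal basis.

**Lemma 4.** *Suppose that some system registers form a complex conjugate $\mathcal N$-chain, and that in $\mathfrak M_j$ we have $x\Omega=\pi_{\mathcal N}(x)^T\Omega$ for all $I$ and all $x\in\mathcal A(I)$. Then the only type of $\mathfrak M_j$ is $L_{\mathcal N}$.*

*Proof.* The case $x=1$ shows that $\Omega$ satisfies the label constraints of the $\mathcal N$-chain.

Let $u:-\triangleleft a\to\mathrm{id}_{\mathcal N}$ be a morphism of module functors. For $\xi\in Y_a$, let $\pi_u(\xi)$ be the local operator on the $\mathcal N$-chain that composes with $\xi$ and then with $u$. By naturality, $\pi_u$ is a well-defined $\mathcal A$-bimodule map on the constrained space. For a basis $\{b_i\}$ of $Y_a$, put
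$$\zeta=\sum_ib_i\otimes\overline{\pi_u(b_i)}.$$

The vector $\zeta\Omega$ does not depend on the basis. Indeed, a second basis is $b'_l=\sum_ib_ix_{il}$, with $x_{il}=b_i^\dagger b_l'$. Since $\overline{\pi_{\mathcal N}(x)}\,\Omega=x^\dagger\Omega$,
$$\sum_lb'_l\otimes\overline{\pi_u(b'_l)}\,\Omega=\sum_{i,l}b'_lx_{il}^\dagger\otimes\overline{\pi_u(b_i)}\,\Omega=\sum_ib_i\otimes\overline{\pi_u(b_i)}\,\Omega .$$

Now translate the basis to infinity. The resulting elements are bounded. They eventually commute with any local $w$, so their value on $w\Omega$ is eventually $w\zeta\Omega$. They therefore converge strongly to some $\zeta_u\in V(a)$, with $\zeta_u\Omega=\zeta\Omega$.

The map $u^\dagger\mapsto\zeta_u$ is linear, unital and natural in $a$. It is also multiplicative. To see this, evaluate on $\Omega$, and use that $\{b_i\otimes b'_l\}$ is a basis of $Y_{a\otimes a'}$, with $\pi_u(b_i)\pi_{u'}(b'_l)=\pi_{uu'}(b_i\otimes b'_l)$.

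We obtain a unital homomorphism from $L_{\mathcal N}$ to each type. It is injective, and the type has dimension at most $\operatorname{FPdim}\mathcal D$ by Lemma 3. So it is an isomorphism. ∎

The following lemma is the main step of the lower bound.

**Lemma 5 (One round).** *If $B$ is a type of $\mathfrak M_j$, with $j\geq1$, then $B^{\operatorname{Aut}B}$ embeds in a type of $\mathfrak M_{j-1}$.*

*Proof.* We first show that $B$ is a type of $\mathfrak N$. The condensate of $\mathfrak N^+$ is contained in that of $\mathfrak M_j$, because $\mathcal K_j$ is central. Suppose that $\zeta$ lies in the larger condensate and is orthogonal to the smaller one. For $c\in\mathcal K_j$, the vector $(1\otimes E)(c\zeta)$ lies in the smaller condensate and is also orthogonal to it, so it is zero. Lemma 1 gives $\zeta=0$.

The orthonormal bases provided by Lemma 2 for $\mathfrak N^+$ are therefore also bases for $\mathfrak M_j$. Hence $B$ is a type of $\mathfrak N^+\cong\mathfrak Nz$, and so of $\mathfrak N$.

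Each $\sigma\in S$ normalizes $\mathcal P$ and commutes with $\mathcal A$. It therefore acts on the condensate of $\mathfrak N$ by
$$\sum_ib_i\otimes\zeta_i\mapsto\sum_ib_i\otimes\sigma\zeta_i\sigma^\dagger .$$
This action is natural in $a$ and preserves products. It permutes the points of the spectrum of $Z(\mathfrak N)$, and maps the algebra over each point isomorphically onto the algebra over its image. In particular, it fixes $z_B$.

In the trivialization of Lemma 2, these isomorphisms are automorphisms of $B$. So $\sigma$ fixes every constant vector $\beta\otimes z_B$ with $\beta\in\operatorname{Hom}(1,a\otimes B^{\operatorname{Aut}B})$.

These vectors commute with both $\mathcal P$ and $S$, which generate the algebra before the measurement. They therefore lie in the condensate of $\mathfrak M_{j-1}$, and $z_B$ is central there. They define a unital homomorphism from $B^{\operatorname{Aut}B}$ to each type of $\mathfrak M_{j-1}$ occurring under $z_B$. This homomorphism is injective, since $B^{\operatorname{Aut}B}$ is connected étale. ∎

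## VI. Classification of constant-depth dualities

The intermediate condensates need not be of the form $L_{\mathcal M}$. The next lemma lets us replace them by module categories.

**Lemma 6.** *Let $B$ be a connected étale algebra, and let $\Gamma=\operatorname{Aut}B$. If $B^\Gamma$ condenses on $\mathcal M$, then $B$ condenses on an ungauging of $\mathcal M$.*

*Proof.* Put $B_0=B^\Gamma$. The extension $B_0\subset B$ is Galois (compare Ref. [25]): the homomorphism
$$B\otimes_{B_0}B\to\bigoplus_{\gamma\in\Gamma}B,$$
whose components are $1\otimes\gamma$ followed by multiplication, is an isomorphism. It is onto, because the $\gamma$-twisted copies of $B$ are simple and pairwise non-isomorphic as bimodules. Its kernel is an ideal in a separable algebra, so it has a unit, and this unit is fixed by $1\otimes\Gamma$. But the $(1\otimes\Gamma)$-invariants of the source are $B\otimes1$, on which the map is injective. So the kernel is zero.

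Let $\widetilde{\mathcal N}$ be the category of $B$-modules in $\mathcal M$ on which $B_0$ acts in the given way. The half-braiding of $B$ makes it a $\mathcal D$-module category, possibly decomposable. Since $B$ is commutative, the action maps $m\triangleleft B\to m$ are morphisms in $\widetilde{\mathcal N}$. So $B$ condenses on each component.

The group $\Gamma$ acts on $\widetilde{\mathcal N}$ by twisting the action of $B$. By Galois descent, $m\mapsto m\otimes_{B_0}B$ is an equivalence $\mathcal M\simeq\widetilde{\mathcal N}^\Gamma$. As $\mathcal M$ is indecomposable, $\Gamma$ permutes the components transitively. If $\mathcal N$ is one of them and $H$ is its stabilizer, then $\mathcal M\simeq\mathcal N^H$. ∎

*Proof of Theorem 1.* Composing the circuits of Proposition 1 shows that (c) implies (a). Clearly (a) implies (b).

Assume (b). Take an $\mathcal M$-chain as the reference, and its complex conjugate as the input. Start from $\sum_ff\otimes\bar f$, normalized, where $f$ runs over an orthonormal basis of the constrained space. Once the labels at the two ends of an interval are fixed, this vector is a product across the interval. So its Schmidt rank is bounded, and Section IV applies. We run the complex conjugate circuits on the input.

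Initially $x\Omega=\pi_{\mathcal M}(x)^T\Omega$. By Lemma 4, the only type of $\mathfrak M_0$ is $L_{\mathcal M}$.

At the end, let $\operatorname{tr}$ be the normalized trace on the constrained input space, and abbreviate $x=\pi_{\mathcal M}(x_v)$ and $y=\pi_{\mathcal N}(x_v)$. The mean squared norm of $x\otimes1-1\otimes y^T$ on the final state is
$$\operatorname{tr}(x^\dagger x)-2\operatorname{Re}\operatorname{tr}\big(x^\dagger\Phi_n^*(y)\big)+\operatorname{tr}\big(\Phi_n^*(yy^\dagger)\big).$$
By (b), its average over $v$ tends to zero. Lemma 4 then shows that the only type of $\mathfrak M_k$ is $L_{\mathcal N}$.

Applying Lemmas 3 and 5 from the last round to the first, we obtain connected étale algebras
$$B_0=L_{\mathcal M},\ B_1,\ \dots,\ B_k=L_{\mathcal N},\qquad B_j^{\operatorname{Aut}B_j}\hookrightarrow B_{j-1}.$$

Now $B_0$ condenses on $\mathcal M_0=\mathcal M$. If $B_{j-1}$ condenses on $\mathcal M_{j-1}$, then so does $B_j^{\operatorname{Aut}B_j}$. By Lemma 6, $B_j$ then condenses on an ungauging $\mathcal M_j$ of $\mathcal M_{j-1}$. At the last step we have an embedding $L_{\mathcal N}\to L_{\mathcal M_k}$ between algebras of equal dimension. Hence $\mathcal M_k\simeq\mathcal N$, which is (c). ∎

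## VII. Applications

### A. Counting rounds

Form the directed graph whose vertices are the module categories over $\mathcal D$, with an edge from $\mathcal M$ to $\mathcal N$ when $\mathcal N$ is an ungauging of $\mathcal M$. This graph is finite. Its edges are determined by the fusion rules of the invertible bimodule categories $\operatorname{Fun}_{\mathcal D}(\mathcal M,\mathcal N)$. By Theorem 1, the number of rounds that a duality needs is the distance in this graph. If there is no directed path, no fixed number of rounds suffices.

Suppose, for example, that $\mathcal D^*_{\mathcal N}$ has no invertible object other than the unit. Then every equivariantization of $\mathcal N$ is a direct sum of copies of $\mathcal N$. So no duality into $\mathcal N$ from an inequivalent module category has constant adaptive depth. This covers:

- gauging a nontrivial perfect group;
- the dualities between the regular and diagonal modules of $\mathrm{Fib}\boxtimes\mathrm{Fib}$;
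- every nontrivial duality whose target has the symmetry of the rank-four Haagerup category [26].

### B. Gauging in any dimension

Place a register $\mathbb C[G]$ on each vertex and each edge of $\Lambda_n$. For $g\in G^{\Lambda_n}$, let $(dg)_{vw}=g_v^{-1}g_w$. The *gauging map* is the isometry
$$|G|^{-1/2}\sum_{h\in G}|hg\rangle\mapsto|dg\rangle,$$
defined on the vertex states that are invariant under simultaneous left multiplication. Applied to half of the maximally entangled state of this subspace, it sends
$$\psi_n\propto\sum_{g,h}|hg\rangle_{\rm ref}|g\rangle\qquad\text{to}\qquad\varphi_n\propto\sum_g|g\rangle_{\rm ref}|dg\rangle .$$
The *entanglement fidelity* of a circuit is $\langle\varphi_n|\rho_n|\varphi_n\rangle$, where $\rho_n$ is its output on $\psi_n$.

*Proof of Theorem 2.* The protocols are given in the Appendix. For the lower bound, suppose that a bounded $k$-round family has fidelity at least $\delta>0$ along a subsequence. Choose the ultrafilter to contain this subsequence. The Schmidt rank of $\psi_n$ across any cube is at most $|G|$, so Section IV applies. We take $\mathcal R$ to be the algebra of all local operators on the reference.

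Let $\alpha_h$ be the automorphism given by left multiplication by $h$ on every reference register. It acts trivially on everything else. Call a subgroup $N$ *inner* in $\mathfrak M_j$ if there are a nonzero central projection $p$ and unitaries $w_h\in\mathfrak M_jp$ such that
$$w_hx=\alpha_h(x)w_h\qquad\text{for all }h\in N\text{ and all local }x. \tag{6}$$
The following three steps show that $G^{(k)}=1$.

*Step 1: $G$ is inner in $\mathfrak M_k$.* The infinite-volume version $\varphi$ of $\varphi_n$ is obtained from a product state by a finite-depth circuit. It is therefore pure, and it is the unique state satisfying a family of commuting local projections. It is also $\alpha$-invariant.

Let $p_0\in\mathfrak M_k$ be the infimum of these projections. The fidelity bound gives $\omega_k(p_0)\ge\delta$. Let $\mathcal Q$ be the local algebra of the reference and the output. On the subspace generated by $\mathcal Q$ from the range of $p_0$, it acts as a multiple of the irreducible GNS representation of $\varphi$. The projection $p$ onto this subspace is central in $\mathcal Q''$, and hence in $\mathfrak M_k$. The algebra $\mathcal Q''p$ is the full operator algebra of that representation. It therefore contains unitaries satisfying (6).

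*Step 2: if $N$ is inner in $\mathfrak M_j$, then $[N,N]$ is inner in $\mathfrak M_{j-1}$.* Let $p$ and $w_h$ be as in (6). For $h\in N$, consider the elements $u\in\mathfrak N$ with $ux=\alpha_h(x)u$ for all $x\in\mathcal P$. For such $u$, both $u^\dagger u$ and $uu^\dagger$ are central. The polar part of $u$ is therefore a unitary on a central summand, and satisfies the same relation.

Adding these polar parts over orthogonal summands gives a largest central projection $p_h$ of $\mathfrak N$ that carries such a unitary $u_h$. Every such $u$ is supported in $p_h$. By maximality, $p_h$ commutes with $S$, so it is central in $\mathfrak M_{j-1}$.

Each $E(cw_h)$ is an element of this kind in $\mathfrak N^+\cong\mathfrak Nz$. Hence $E\big(cw_h(1-p_hz)\big)=0$ for all $c$, and Lemma 1 gives $p_hz\ge p$ in $\mathfrak M_j$. The projection $p'=\prod_{h\in N}p_h$ is therefore nonzero. We restrict to it.

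For $\sigma\in S$, the unitary $\sigma u_h\sigma^\dagger$ implements the same automorphism of $\mathcal P$ as $u_h$. So the two differ by a central unitary of $\mathfrak N$. Central factors cancel in a group commutator. Thus $u_hu_{h'}u_h^\dagger u_{h'}^\dagger$ commutes with $S$. It implements $\alpha_{[h,h']}$ on both $\mathcal P$ and $S$, and hence on all local elements. Taking products gives all of $[N,N]$.

*Step 3: only the trivial subgroup is inner in $\mathfrak M_0$.* For $a\in G$, let $e_v^a$ project onto the configurations with $g_v^{\rm ref}=a\,g_v^{\rm input}$. The vector $e^a_v\Omega$ does not depend on $v$. As $v\to\infty$, the $e^a_v$ therefore converge strongly to orthogonal central projections $e^a$, with sum $1$.

Since $\alpha_h(e_v^a)=e_v^{ha}$, equation (6) gives $e^ap=e^{ha}p$ for all $a$. For $h\ne1$ this forces $p=0$. ∎

There are finite groups of every derived length. So for each $k$, bounded circuits with $k+1$ rounds are strictly more powerful than those with $k$ rounds. Taking $G=A_5$ shows that the isometries of constant adaptive depth are not closed under inversion.

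## VIII. Remarks

Our lower bounds concern maps. They rely on a reference system that the circuit cannot touch, and a protocol that only has to produce one fixed state has no such reference. The conjecture of Ref. [5], that non-solvable quantum doubles and Fibonacci string-nets cannot be prepared in constant adaptive depth, is therefore not settled here.

The proof of Theorem 2 does apply to states when the circuit must respect the symmetry. It uses only that the gates commute with $\alpha$ and that the measured registers are neutral. Such a $k$-round circuit can therefore turn the GHZ state $\sum_h|h\cdots h\rangle$ into an invariant product state only if $G^{(k)}=1$. Symmetric protocols of this kind were studied in Ref. [27].

The proofs use compactness, and give no rate at which the number of rounds must grow. The bound on the site dimension will be hard to remove. If products in $G$ could be computed by polynomial-size threshold circuits of constant depth, then $G$ could be gauged in constant adaptive depth with polynomially many ancillas [28,29]. Extending Theorem 2 to that setting would therefore separate $\mathsf{TC}^0$ from $\mathsf{NC}^1$.

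Section IV holds in every dimension, while Section V uses the strings of a one-dimensional chain. An analogue of the condensate for fusion 2-categories might extend Theorem 1 to dualities in two dimensions.

## Appendix: Example: $\mathrm{Vec}_G$

#### Gauging a solvable group

This is the protocol of Ref. [5]. First compute $dg$ into the edge registers. An invariant input becomes $\sum_g\Psi(dg)|g\rangle|dg\rangle$ for some function $\Psi$. It remains to erase the vertex registers.

Suppose they have been reduced to hold elements $q_v$ of a quotient $Q$ of $G$, so that the state is
$$\sum_u\Psi(u)\sum_{q:\ dq=u\text{ in }Q}|q\rangle|u\rangle .$$
Let $A\subset Q$ be an abelian normal subgroup. Write $q_v=a_vs_v$, where $a_v\in A$ and $s_v$ is a chosen coset representative. Measure each $a_v$ in the basis of characters, with outcome $\chi_v$.

The state is invariant under simultaneous left multiplication by $A$, so $\prod_v\chi_v=1$. Using a spanning tree, we can compute characters $\lambda_{vw}$ with
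$$\prod_v\chi_v(a_v)=\prod_{vw}\lambda_{vw}(a_v^{-1}a_w).$$
Now $a_v^{-1}a_w=s_vu_{vw}s_w^{-1}$ is a function of the registers that remain at the edge. The phase left by the measurement can therefore be undone by a diagonal circuit of bounded depth.

The state now has the same form, with $Q/A$ in place of $Q$. Taking $A$ to be the last nontrivial derived subgroup of $Q$ each time, we finish in $k$ rounds when $G^{(k)}=1$.

#### Ungauging any group

Start from $\sum_u\Psi(u)|u\rangle$, supported on configurations of the form $u=dg'$. Prepare each vertex register in $\sum_g|g\rangle$. Replace each $u_{vw}$ by $c_{vw}=g_vu_{vw}g_w^{-1}$, and measure the edges.

The outcome is distributed independently of $u$, and has the form $c_{vw}=a_v^{-1}a_w$. Compute such an $a$ classically, and apply $g_v\mapsto a_vg_v$. The result is $\sum_g\Psi(dg)|g\rangle$, which is the inverse of the gauging map.
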